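# The π-Calculus Specifies Exactly the Computable Behaviours with Bounded Local Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which behaviours can be specified in the π-calculus up to divergence-preserving branching bisimilarity. They are exactly the behaviours of *port machines*: deterministic Turing machines that interact through any number of concurrent ports, each offering a choice of bounded size. This holds with or without match and mismatch, and under every restriction on the shapes of choices. Over a finite alphabet the answer can be read off the transition graph. A computable minimal transition system is specifiable if, and only if, the transitions of each state without a $\tau$-loop can be arranged as the edges of a multigraph of uniformly bounded multiplicity, so that visible transitions are loops and pairwise disjoint edges commute. We derive universal processes and determine which restrictions on choice preserve behavioural completeness. We also prove that the π-calculus is strictly more expressive than CCS with finite guarded recursion, already over a finite alphabet and without assuming that translations are compositional.

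## 1. Introduction

The absolute expressiveness of a process calculus is the class of transition systems that its terms denote, up to a chosen equivalence. Early results of this kind, for Meije [dS85] and for ACP$_\tau$ [BBK87, Phi93], show that all suitably effective transition systems can be specified. They rely on unguarded recursion or on an equivalence that ignores divergence. Baeten, Luttik and van Tilburg [BLvT13] supplied a machine model, the reactive Turing machine (RTM), and took divergence into account. Up to divergence-preserving branching bisimilarity, finite RTMs execute precisely the computable transition systems over a finite alphabet whose branching is bounded. If divergence is ignored, the bound can be dropped.

Luttik and Yang [LY21] applied this theory to the π-calculus. They proved that the calculus is *behaviourally complete*: it can specify every finite RTM, with divergence preserved. They observed that it can also specify more, and showed that every π-term is simulated by an orbit-finite RTM (see also [LY16]). That simulation diverges. Their results thus leave open which behaviours the π-calculus specifies when divergence counts, even over a finite alphabet.

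Divergence matters here because a diverging implementation can present its alternatives one at a time, in a busy loop. This hides the constraints that a calculus puts on choice. In this paper we find those constraints and prove that there are no others.

Our first contribution is an exact characterisation for the full calculus, with input, output and scope extrusion (Theorem 3.6). A *port machine* is a deterministic Turing machine that opens ports and reads reports of what has happened at them. Each port offers a bounded choice, and different ports act concurrently. We prove that π-terms and port machines have the same behaviours. So do *port structures*, in which the available ports are an arbitrary computable monotone function of the set of past events. The translations introduce no new forms of choice. Hence the theorem also characterises every subcalculus obtained by restricting choice, and gives a universal process for each subcalculus with finitely many forms of choice. Luttik and Yang mention both subcalculi and universal processes as directions for further work. Fu [Fu17] constructed a universal process for a value-passing calculus.

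Our second contribution is a characterisation over finite alphabets that mentions no names, channels or machines (Theorem 4.5 and Corollary 4.6). A *chart* at a state presents its transitions as the edges of a multigraph. Visible transitions are loops, and pairwise disjoint edges can be executed in any order. Up to equivalence, the specifiable systems are the computable ones with computable charts of bounded multiplicity. For a computable minimal system it suffices that such charts exist. The multigraphs are otherwise arbitrary, although a summation can listen on only boundedly many channels. As an application, we determine which restrictions on choice leave the calculus behaviourally complete.

Our third contribution is a separation from CCS (Theorem 5.3). We exhibit a π-specifiable behaviour over a finite alphabet that is not even weakly bisimilar to a divergence-free CCS process with finite guarded recursion. The separations of Palamidessi [Pal03] and van Glabbeek [vG22] exclude translations that respect the structure of terms. Ours excludes every implementation of one behaviour.

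Several ingredients are borrowed. Port structures adapt the concrete data structures of Kahn and Plotkin [KP93]. Charts combine the commutation conditions of asynchronous transition systems [Bed88] with the shape of transitions in Petri net semantics of CCS [Gol88, Gor17]. Lemma 2.2 is a form of the cones and foci method [GS01]. The representation of data by replicated processes goes back to Milner [Mil99], and busy loops like the one we use at $\tau$-loops appear in [Phi93, NP00, BLvT13].

Section 2 fixes the equivalence and the calculus. Section 3 proves the correspondence with port machines, Section 4 treats finite alphabets, and Section 5 contains the comparison with CCS. We conclude in Section 6.

## 2. Preliminaries

### 2.1. Transition Systems and Behavioural Equivalence

A transition system consists of states, labelled transitions and an initial state. We always discard unreachable states. We write $s\xrightarrow{(\alpha)}s'$ if $s\xrightarrow{\alpha}s'$, or if $\alpha=\tau$ and $s=s'$. The arrows $\to^*$ and $\to^+$ denote $\tau$-paths of arbitrary and of positive length.

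**Definition 2.1.** A symmetric relation $R$ on states is a *divergence-preserving branching bisimulation* if $s\mathrel R t$ implies:

1. if $s\xrightarrow{\alpha}s'$, then $t\to^*t''\xrightarrow{(\alpha)}t'$ with $s\mathrel R t''$ and $s'\mathrel R t'$;
2. if $s=s_0\xrightarrow{\tau}s_1\xrightarrow{\tau}\cdots$ and $s_i\mathrel R t$ for all $i$, then $t\to^+t'$ with $s_i\mathrel R t'$ for some $i$.

The union of these relations is denoted by $\approx^\Delta$. Systems are compared through their initial states.

We use the following standard facts [vGLT09]. The relation $\approx^\Delta$ is an equivalence and itself satisfies Definition 2.1. It lies between strong and weak bisimilarity, and it preserves the existence of infinite $\tau$-paths. It has the *stuttering property*: if $s\to^*s'\to^*s''$ and $s\approx^\Delta s''$, then $s\approx^\Delta s'$. Unless stated otherwise, "equivalent" refers to $\approx^\Delta$.

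**Lemma 2.2.** *Let $h$ map the states of $T_1$ to those of $T_2$, preserving the initial state. Let some $\tau$-transitions of $T_1$ be declared administrative. Suppose that:*

- *(A1) administrative transitions preserve $h$, and $h(p)\xrightarrow{\alpha}h(p')$ for every other transition $p\xrightarrow{\alpha}p'$;*
- *(A2) there is no infinite path of administrative transitions;*
- *(A3) if $p$ has no administrative transition and $h(p)\xrightarrow{\alpha}t$, then $p\to^*p''\xrightarrow{\alpha}p'$ with $h(p'')=h(p)$ and $h(p')=t$.*

*Then $T_1\approx^\Delta T_2$.*

*Proof.* By (A1) and (A2), the conclusion of (A3) holds for every $p$. Let $R$ be the symmetric closure of the graph of $h$. Clause 1 follows from (A1) and (A3).

For clause 2, an infinite $\tau$-path on which $h$ is constantly $t$ contains a non-administrative transition, so $t\xrightarrow{\tau}t$. Conversely, an infinite $\tau$-path of states related to $p$ is a loop at $h(p)$. Then (A3) gives $p\to^+p'$ with $h(p')=h(p)$. ∎

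**Lemma 2.3.** *Let $p\approx^\Delta s$, and suppose that there is no $s'\approx^\Delta s$ with $s\to^+s'$. Then $p\to^*p_0$ for some $p_0\approx^\Delta s$ that has no $\tau$-transition to an equivalent state. For every $s\xrightarrow{\alpha}s'$ there is a transition $p_0\xrightarrow{\alpha}p'$ with $p'\approx^\Delta s'$.*

*Proof.* By clause 2, $p$ has no infinite $\tau$-path within its equivalence class, so $p_0$ exists. A transition $s\xrightarrow{\alpha}s'$ is matched by a path $p_0\to^*p''\xrightarrow{(\alpha)}p'$ with $p''\approx^\Delta s$. Stuttering forces $p''=p_0$. The last step is a real transition, for otherwise $\alpha=\tau$ and $s'\approx^\Delta s$. ∎

### 2.2. π-Calculus

Prefixes, terms and summations are given by

$$\pi::=\bar xy\mid x(z)\mid\tau\mid[x{=}y]\pi\mid[x{\neq}y]\pi,$$

$$P::=M\ \big|\ P\,|\,P\ \big|\ (\nu z)P\ \big|\ !P,\qquad M::=\pi_1.P_1+\cdots+\pi_n.P_n\quad(n\ge0).$$

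We use the early semantics of [SW01], with labels $\tau$, $ab$, $\bar ab$ and $\bar a(b)$. A guarded prefix can act when its guards are true. Terms without guards are called *plain*; they form the calculus of [LY21].

The *shape* of a non-empty summation is the list of its prefixes with all names erased. A *dialect* is a set $\Sigma$ of shapes that contains the three shapes consisting of one unguarded prefix. A *$\Sigma$-term* is a term whose summations have their shapes in $\Sigma$. The plain calculus is a dialect. So are its restrictions to at most $k$ summands, to separate choice, to input-guarded choice and to no choice.

Throughout, $N_0$ is a finite set of names with a distinguished element $o$. For a term $P$ with free names in $N_0$, the system $\mathcal T(P)$ has states $(N,Q)$, where $N$ is the set of names known to the environment. Its initial state is $(N_0,P)$. A transition $Q\xrightarrow{\alpha}Q'$ whose bound name, if any, lies outside $N$ yields

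$$(N,Q)\xrightarrow{\alpha}(N\cup\mathrm n(\alpha),Q').$$

Recording $N$, as in [CS04], implements the usual convention that bound names are fresh for both processes under comparison. If no bound output is reachable, $\mathcal T(P)$ is strongly bisimilar to the system associated with $P$ in [LY21].

Structural congruence $\equiv$ is generated by α-conversion, the commutative monoid laws, the scope laws and $!P\equiv P\,|\,!P$. It is a strong bisimulation [SW01, Lemma 1.4.15]. Every term is congruent to a *standard form*

$$(\nu\vec z)(M_1\,|\cdots|\,M_n\,|\,!R_1\,|\cdots|\,!R_m).$$

Every use of a replication rule in a derivation can be replaced by unfolding that replication once or twice. Induction on derivations therefore gives the following familiar description.

**Lemma 2.4.** *Up to $\equiv$, the transitions of a term are obtained by unfolding finitely many replications, passing to a standard form, and performing one of the following steps with prefixes whose guards are true.*

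1. *One summation performs a $\tau$-prefix, or a prefix whose subject is not in $\vec z$. The output of a name in $\vec z$ is a bound output and removes its restriction.*
2. *Two different summations communicate on the same channel.* ∎

We abbreviate $(\nu d)\,\bar xd.\bar dy_1\cdots\bar dy_n.\mathbf 0$ by $\bar x\langle y_1,\dots,y_n\rangle$, and $x(d).d(z_1)\cdots d(z_n).P$ by $x(z_1,\dots,z_n).P$, with $d$ fresh. Such an *exchange* consists of one communication on $x$, followed by $n$ communications on a channel private to the two parties. The abbreviations are available in every dialect.

## 3. The π-Calculus is Equivalent to Port Machines

We introduce port structures and port machines. We then translate terms into structures, structures into machines, and machines back into terms.

### 3.1. Ports

Fix a countably infinite set of *tokens*, disjoint from the names. Tokens stand for private names. A *value* is a name or a token. References, offers and ports are finite objects, defined by simultaneous induction.

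- A *reference* is a name in $N_0$, a token, or an expression $\mathsf{in}(c)$ for a port $c$. The last kind denotes the value received at $c$.
- An *offer* is $\tau$, $\bar rr'$ or $r(\cdot)$ for references $r,r'$, possibly preceded by guards that compare references.
- A *port* is a serial number together with a non-empty finite list of offers.

Ports have shapes, just as summations do. An *event* $(c,i)$ says that port $c$ has performed its $i$-th offer. A *record* is a finite set of events of distinct ports. A *valuation* is a partial map from references to values. The initial valuation $\rho_0$ is the identity on $N_0$ and on the tokens.

**Definition 3.1.** Let $\rho$ be a valuation, $N$ a finite set of names, and $C$ a set of ports on whose references $\rho$ is defined. The offers of $C$ whose guards hold under $\rho$ give rise to the following *firings*. Here $a$ and $b$ are names.

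1. An offer $\tau$ fires with label $\tau$.
2. An offer $\bar rr'$ with $\rho(r)=a$ and $\rho(r')=b$ fires with label $\bar ab$.
3. An offer $\bar rr'$ with $\rho(r)=a$ and $\rho(r')$ a token $t$ fires with label $\bar a(b)$, for any $b\notin N$. The value $t$ is replaced by $b$ throughout $\rho$.
4. An offer $r(\cdot)$ of $c$ with $\rho(r)=a$ fires with label $ab$, for any $b$. It sets $\rho(\mathsf{in}(c))=b$.
5. An offer $r(\cdot)$ of $c$ and an offer $\bar r'r''$ of another port, with $\rho(r)=\rho(r')$, fire together with label $\tau$. This *handshake* sets $\rho(\mathsf{in}(c))=\rho(r'')$.

A firing produces the one or two events of its offers, and adds the names of its label to $N$.

**Definition 3.2.** A *port structure* is a computable function $F$ from records to finite sets of ports such that $x\subseteq x'$ implies $F(x)\subseteq F(x')$.

A *port machine* is a computable function $\mathcal M$ from finite sequences of events of distinct ports to finite sets of ports, such that $\mathcal M(w)\subseteq\mathcal M(w')$ whenever $w$ is a prefix of $w'$.

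In both cases we impose two conditions.

- *Scoping:* a port in the result mentions $\mathsf{in}(c)$ only if the argument contains an input event of $c$.
- *Bounded choice:* only finitely many shapes occur among the ports of all results.

The structure or machine is *over $\Sigma$* if these shapes belong to $\Sigma$.

The states of $\mathcal T(F)$ are triples $(x,\rho,N)$, starting from $(\emptyset,\rho_0,N_0)$. The *open* ports are those of $F(x)$ that have no event in $x$. The transitions are the firings of open ports, and their events are added to $x$.

The states of $\mathcal T(\mathcal M)$ are tuples $(w,B,\rho,N)$, starting from $(\varepsilon,\emptyset,\rho_0,N_0)$. The sequence $w$ lists the events that the machine has read, and $B$ is the set of unread events. The open ports are those of $\mathcal M(w)$ that have no event in $w$ or $B$. A firing of open ports adds its events to $B$. In addition, any event of $B$ can be *read*: this is a $\tau$-transition that moves it to the end of $w$.

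Thus a port machine is a deterministic Turing machine that answers each report by opening finitely many further ports. It cannot inspect names or close a port. A port structure does not see the order of events, but it may enable a port for any computable monotone reason, for instance as soon as any two of three given events have occurred.

### 3.2. From Terms to Machines

**Lemma 3.3.** *For every $\Sigma$-term $P$ with free names in $N_0$ there is a port structure $F_P$ over $\Sigma$ such that $\mathcal T(F_P)$ and $\mathcal T(P)$ are strongly bisimilar. It uses only shapes occurring in $P$, and $F_P(x)$ is computable from $P$ and $x$.*

*Proof.* Take the syntax tree of $P$, in which the children of a summation are its continuations. Give every replication node $!R$ infinitely many children $R_1,R_2,\dots$, each a copy of the tree of $R$. The resulting tree has finite depth. Number its nodes effectively, and give each restriction node its own token.

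To a non-empty summation node $v$ assign a port $c(v)$, with the number of $v$ as serial number and the prefixes of $v$ as offers. In these offers, a name bound at a restriction node is replaced by the token of that node. A name bound by an input prefix of a node $v'$ is replaced by $\mathsf{in}(c(v'))$.

Let $x$ be a record. A node is *reached* if, for every summation node $v$ strictly above it, $x$ contains the event of $c(v)$ whose summand leads towards it. A copy is *touched* if $x$ contains an event of a port inside it. For a replication node $v$, let $\mathit{top}_x(v)$ be the largest index of a touched copy at $v$, or $0$ if there is none.

A *cut* is a function $n\ge\mathit{top}_x$ on replication nodes. A node is *within* $n$ if it is reached and, at every replication node $v$ strictly above it, it lies in a copy of index at most $n(v)$. Only finitely many nodes are within a given cut. Let $F_P(x)$ consist of the ports of the nodes within the cut $\mathit{top}_x+2$. This function is computable and monotone, and it satisfies scoping and bounded choice.

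First consider the *eager* system, in which all reached ports without an event are open. For a reachable state $\gamma=(x,\rho,N)$ of that system and a cut $n$, define a term $Q_n(\gamma)$. It is the parallel composition of the unfired summations and the replications within $n$. In each component, the names bound higher up in the tree are replaced by the $\rho$-values of their references. The remaining tokens are read as distinct fresh names and restricted at the top.

As long as no port below a restriction node has fired, its token $t$ satisfies $\rho^{-1}(t)=\{t\}$. So $t$ occurs only in components below that node, and its restriction can be moved there. This has three consequences.

- Raising $n(v)$ by one adds at most an intact copy of $R$ beside $!R$. Up to $\equiv$, the term $Q(\gamma)=Q_n(\gamma)$ is therefore independent of $n$.
- The term of the initial state is congruent to $P$.
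- After a firing, the newly reached components together are congruent to the continuations of the fired summands.

By Lemma 2.4, the transitions of $(N,Q(\gamma))$ are then, up to $\equiv$, exactly the transitions to $(N',Q(\gamma'))$ induced by eager firings $\gamma\xrightarrow{\alpha}\gamma'$.

It remains to imitate an eager firing with open ports of $F_P$. Descend from the root along the paths to its one or two ports. At each replication node $v$ on these paths, permute the untouched copies so that those entered by the paths have index at most $\mathit{top}_x(v)+2$. This is possible because there are at most two paths.

The resulting automorphism of the tree acts on ports and tokens, and it fixes $\gamma$. It carries the given firing to a firing of open ports with the same label, whose target has the same term up to $\equiv$. Hence relating $\gamma$ to all $(N,Q)$ with $Q\equiv Q(\gamma)$ gives a strong bisimulation. ∎

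**Lemma 3.4.** *Every port structure over $\Sigma$ is equivalent to a port machine over $\Sigma$.*

*Proof.* Write $|w|$ for the set of events in $w$. Put $\mathcal M(w)=F(|w|)$ and $h(w,B,\rho,N)=(|w|\cup B,\rho,N)$, and declare the reads administrative. By monotonicity, every open port of a machine state is open in its image, which gives (A1). Since $B$ is finite, (A2) holds. If $B$ is empty, both states have the same open ports, which gives (A3). Now apply Lemma 2.2. ∎

### 3.3. From Machines to Terms

**Lemma 3.5.** *For every port machine $\mathcal M$ over $\Sigma$ there is a $\Sigma$-term $P$ with free names in $N_0$ such that $\mathcal T(P)\approx^\Delta\mathcal T(\mathcal M)$.*

*Proof.* We write $\mathcal M$ as a sequential program and compile the program.

*The program.* It has finitely many registers. A *name register* holds a name, and a *stack register* holds a stack of names. Initially the names of $N_0$ are in name registers and the stacks are empty. The instructions are:

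- assignment between registers of the same kind;
- *push*, and *pop* with a test for emptiness;
- *new*, which creates a name;
- *open*, which opens a port of a given shape, taking its names from name registers and attaching a stack $S_i$ to its $i$-th offer;
- *read*, which obtains the stack attached to an event that has fired, together with the name received by that event, if any.

Stacks of $o$'s serve as counters, so every computable function on numbers can be programmed [Min67]. The program keeps $w$ as a number. It also keeps a table, consisting of a stack of names and a number that codes the references to which they belong. After entering $N_0$ into the table, it repeats two steps.

1. Compute the ports of $\mathcal M(w)$ that have not yet been opened, and treat them in turn. Create a name for each token mentioned for the first time, and enter it into the table. Fetch the names for the references of the port. Compute the code of its $i$-th event as the height of $S_i$. Execute *open*.
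2. Execute *read* and append the event to $w$. If it is an input event of $c$, enter the received name into the table under $\mathsf{in}(c)$.

Scoping ensures that every lookup succeeds. Bounded choice ensures that finitely many *open* instructions suffice. Step 1 always terminates.

*The term.* Let $\vec R$ list the registers, and let $\vec X$ be a list of the same length. A stack is represented by a pointer $p$ to a chain of nodes

$$\mathit{Nil}(p)=\ !p(u,u',\vec X).\bar u\langle\vec X\rangle,\qquad \mathit{Cons}(p,v,q)=\ !p(u,u',\vec X).\overline{u'}\langle v,q,\vec X\rangle.$$

Nodes never change, so stacks can be shared. The instruction with label $\ell$ and successor $\ell'$ becomes $!\ell(\vec R).I_\ell$, with $I_\ell$ as follows.

| Instruction | $I_\ell$ |
|---|---|
| $X:=Y$ | $\overline{\ell'}\langle\vec R[X:=Y]\rangle$ |
| push $r$ on $S$ | $(\nu p)(\mathit{Cons}(p,r,S)\mid\overline{\ell'}\langle\vec R[S:=p]\rangle)$ |
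| pop $S$ into $r$ | $\bar S\langle\ell'',\ell^\circ,\vec R\rangle$ |
| $r:=$ new | $(\nu t)\,\overline{\ell'}\langle\vec R[r:=t]\rangle$ |
| open | $\sum_i\pi_i.\overline{\mathit{rep}}\langle S_i,z_i\rangle\ \mid\ \overline{\ell'}\langle\vec R\rangle$ |
| read into $S,r$ | $\mathit{rep}(q,v).\overline{\ell'}\langle\vec R[S:=q,r:=v]\rangle$ |

For *pop*, $\ell''$ is the successor when the stack is empty, and we add the component $!\ell^\circ(v,q,\vec R).\overline{\ell'}\langle\vec R[S:=q,r:=v]\rangle$ with a new label $\ell^\circ$. For *open*, the $\pi_i$ are the prefixes of the given shape, filled with name registers. The name $z_i$ is the bound name of $\pi_i$ if $\pi_i$ is an input, and $o$ otherwise.

Let $P$ be the parallel composition of these components, a node $\mathit{Nil}(p_0)$, and a message that sends the initial register contents to the first label. Restrict all labels, $\mathit{rep}$ and $p_0$. Then $P$ is a $\Sigma$-term.

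*Correctness.* By induction on runs, every reachable term is congruent to a restricted parallel composition of the following parts:

- the code and finitely many stack nodes, which are replicated inputs on pairwise distinct channels;
- one *thread*, which is a message to one of these inputs, an unfinished exchange, or an input *waiting* on $\mathit{rep}$;
- one summation for each port that has been opened and has not fired;
- one message on $\mathit{rep}$ for each event that has fired and has not been read.

We annotate terms with this decomposition and with the run that led to them. This does not change $\mathcal T(P)$ up to strong bisimilarity.

Labels, pointers, $\mathit{rep}$ and the private channels of exchanges are restricted. They never enter a name register, so they do not occur in the prefixes $\pi_i$. Conversely, the contents of name registers are subjects of no prefixes other than the $\pi_i$. By Lemma 2.4 there are therefore exactly three kinds of transition:

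1. firings of the summations, as in Definition 3.1;
2. the start of an exchange between the waiting thread and any message on $\mathit{rep}$;
3. the unique $\tau$-step of a thread that is not waiting.

Map an annotated term to $(w,B,\rho,N)$. Here $w$ lists the events whose exchange on $\mathit{rep}$ has started, and $B$ contains the other fired events. To define $\rho$, identify each name created by *new* with its token for as long as it is restricted. An extruded token is mapped to the name under which it was extruded, all other tokens and the names in $N_0$ are mapped to themselves, and $\mathsf{in}(c)$ is mapped to the value received at $c$.

Declare the transitions of kind 3 administrative. They preserve the image. The summations present always belong to open ports of the image, so transitions of kind 1 map to firings. Those of kind 2 map to reads. This proves (A1).

The program executes finitely many instructions between two reads, which proves (A2). If the thread is waiting, then all ports of $\mathcal M(w)$ have been opened and every event of $B$ can be read, which proves (A3). Lemma 2.2 applies. ∎

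Lemmas 3.3, 3.4 and 3.5 close a cycle of implications.

**Theorem 3.6.** *For every dialect $\Sigma$ and every transition system $T$, the following are equivalent:*

1. *$T\approx^\Delta\mathcal T(P)$ for some $\Sigma$-term $P$ with free names in $N_0$;*
2. *$T\approx^\Delta\mathcal T(F)$ for some port structure $F$ over $\Sigma$;*
3. *$T\approx^\Delta\mathcal T(\mathcal M)$ for some port machine $\mathcal M$ over $\Sigma$.* ∎

**Corollary 3.7.** *Let $\Sigma$ be a finite dialect, and let $P_0,P_1,\dots$ effectively enumerate the $\Sigma$-terms with free names in $N_0$. There are a $\Sigma$-term $U$ and choice-free numerals $\mathit{Num}_j$ such that, for all $j$,*

$$\mathcal T\big((\nu p)(U\mid\mathit{Num}_j)\big)\approx^\Delta\mathcal T(P_j).$$

*Proof.* The machines obtained from the $P_j$ by Lemmas 3.3 and 3.4 are computable uniformly in $j$, and they use only the finitely many shapes of $\Sigma$. So one program, given $j$ in a stack register, implements all of them. Let $U$ be its compilation, with that register initialised to the free name $p$. Let $\mathit{Num}_j$ represent a stack of height $j$ at $p$. The correctness proof of Lemma 3.5 applies unchanged. ∎

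## 4. On Specifiability over a Finite Alphabet

We now turn to the setting of finite RTMs. We identify a finite alphabet $A$ with a set of free outputs over $N_0$. An *$A$-system* is a transition system with labels in $A\cup\{\tau\}$. It is *computable* if its states are coded by numbers and an algorithm returns, for each state, the finite set of its transitions. It is *minimal* if distinct states are inequivalent. A state $s$ *idles* if $s\xrightarrow{\tau}s$.

### 4.1. Charts

A *move graph* is a finite multigraph in which every edge $e$ has a label $\lambda(e)\in A\cup\{\tau\}$. An edge has one endpoint (a *loop*) or two, and edges with two endpoints are labelled $\tau$. The *multiplicity* is the largest number of edges with the same set of endpoints. A *matching* is a set of edges, possibly including loops, with pairwise disjoint sets of endpoints.

**Definition 4.1.** A *chart* at a state $s$ is a move graph together with a map $\varphi$ from its matchings to states, such that:

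- (C1) $\varphi(\emptyset)=s$, and the transitions of $s$ are exactly the transitions $s\xrightarrow{\lambda(e)}\varphi(\{e\})$ for the edges $e$;
- (C2) $\varphi(m)\xrightarrow{(\lambda(e))}\varphi(m\cup\{e\})$ whenever $m\cup\{e\}$ is a matching and $e\notin m$.

**Definition 4.2.** An *atlas* for a computable $A$-system is an algorithm that returns a chart at every state that does not idle, where the multiplicities of all these charts have a common bound.

Condition (C2) says that disjoint edges commute. The charts at different states need not be related in any way. A computable system with bounded branching has an atlas in which each chart has a single vertex.

**Lemma 4.3.** *Let $T$ be an $A$-system with $T\approx^\Delta\mathcal T(P)$, where the summations of $P$ have at most $k$ summands. Then $\mathcal T(F_P)$ is a computable $A$-system, and a chart of multiplicity at most $k^2$ can be computed at each of its states.*

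*Proof.* By Lemma 3.3, $\mathcal T(F_P)$ is equivalent to $T$, so it has no visible inputs and no bound outputs. Each state therefore has a finite, computable set of firings.

At a given state, take the open ports as vertices and the firings as edges. The endpoints of a firing are the ports involved. There are at most $k$ loops at a port and at most $k^2$ handshakes between two ports.

A firing changes no existing entry of the valuation. By monotonicity of $F_P$, it leaves all other open ports open. Hence the firings in a matching $m$ can be performed in any order, with the same labels and the same result. Let $\varphi(m)$ be that result. ∎

### 4.2. Implementing an Atlas

The converse meets two obstacles. First, a vertex may have arbitrarily many neighbours, while a port has boundedly many offers. We shall allow many more handshakes than the graph has edges, and use a maximal matching to give the surplus ones a harmless meaning. Second, unused offers must be withdrawn while the environment can still accept them. Condition (C2) makes this safe.

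**Lemma 4.4.** *If a computable $A$-system $T$ has an atlas with multiplicity bound $k\ge1$, then $T$ is equivalent to a port machine whose ports have at most $11k+1$ offers and no guards.*

*Proof.* The machine works in numbered *rounds*. Each round is for a state $s$ of $T$, the first being for the initial state. Each round uses new ports and tokens.

*Rounds for idling states.* Number the transitions of $s$ from $0$ to $n-1$. In round $i$ the machine opens one port with two offers. One is $\tau$ and stands for the loop at $s$. The other is the label of transition $i\bmod n$ and stands for that transition. We call either firing a *move*. After reading the event, the machine starts a round for the target of the corresponding transition.

*Rounds for other states.* Compute the chart at $s$. Choose a maximal set $D$ of pairwise disjoint edges with two endpoints, and partition the vertices into *blocks*. A *large* block $X$ consists of the endpoints of an edge $d_X\in D$. Every remaining vertex forms a *small* block.

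By maximality, no edge joins two small blocks. At most $3k$ edges lie inside a block. At most $4k$ edges join two given blocks; number these consecutively from $1$.

Take tokens $g_1,\dots,g_{4k}$, and tokens $t_X,q_X$ for each block $X$. The *block port* $c_X$ has the following offers:

- $\lambda(e)$, for every edge $e$ inside $X$;
- $\bar g_j\,t_X$, for $1\le j\le4k$;
- $g_j(\cdot)$, for $1\le j\le4k$, provided that $X$ is large;
- $q_X(\cdot)$.

A *move* is a firing that involves only block ports. We assign an edge to every move. An offer of the first kind is assigned its own edge. A handshake on $g_j$ from $c_Y$ to $c_X$ is assigned the $j$-th edge between $X$ and $Y$ if there is one, and $d_X$ otherwise. The latter exists because the receiving block $X$ is large.

Every edge is assigned to some move, since an edge between two blocks meets a large block. The edge of a move has the same label as the move, and its endpoints lie in the blocks whose ports the move uses. A port fires at most once, so the edges of the moves that occur in a round form a matching.

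The round proceeds as follows.

1. Open all block ports. Wait until an event of one of them has been read.
2. For each block $X$, open a port with the single offer $\bar q_X\,o$. Wait until an event of every block port has been read.
3. For each block $Y$ whose event is an output on some $g_j$, open a *listener*: a port with the single offer $t_Y(\cdot)$. Then treat, one at a time, the blocks $X$ whose event is an input on some $g_j$. Open a port with the single offer $\overline{\mathsf{in}(c_X)}\,o$, and wait until a further listener event has been read. The listener that fired belongs to the block from which $c_X$ received.
4. All moves of the round are now known. Compute their matching $m$ and start a round for $\varphi(m)$.

Events of the auxiliary output ports are ignored when they are read. If the sequence read is inconsistent with this protocol, the machine opens no further ports. This defines a port machine with the stated ports.

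*Correctness.* Let $h$ map a machine state to $\varphi(m)$, where $m$ is the matching of the moves fired so far in the current round, whether read or not. In a round for an idling state $s$, let $h$ be $s$ before the move and the corresponding target after it. Passing to the next round does not change $h$.

Declare the following transitions administrative: the reads, the handshakes on the tokens $q_X$ and $t_Y$, and those $\tau$-moves that are not the first of their round and do not change $h$.

The first move of a round maps to a transition of $T$, by (C1) or by the definition of idling rounds. Later non-administrative moves do so by (C2). This proves (A1).

A round cannot end before its first move, which is not administrative. So an administrative path enters at most one new round, and only finitely many ports are opened along it. Each port fires at most once and each event is read at most once. This proves (A2).

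For (A3), consider a machine state without administrative transitions. We claim that no move has occurred in its current round. Otherwise, since all events have been read, the round would not be an idling round and step 1 would be over. Since no handshake on a $q_X$ is possible, every block port would have fired, and step 2 would be over. Since no handshake with a listener is possible, step 3 would be over too, and the round would have ended.

Thus the machine is at the start of a round for some state $s$, and $h$ has the value $s$. If $s$ does not idle, every transition of $s$ is performed by an available move, by (C1). If $s$ idles, the machine can take the $\tau$-offer and read its event repeatedly, until the round number selects the required transition. This proves (A3), and Lemma 2.2 applies. ∎

Combining Lemmas 4.3 and 4.4 with Theorem 3.6, we obtain the characterisation.

**Theorem 4.5.** *For every $A$-system $T$, the following are equivalent:*

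1. *$T\approx^\Delta\mathcal T(P)$ for some plain π-term $P$;*
2. *$T\approx^\Delta\mathcal T(P)$ for some π-term $P$, possibly with match and mismatch;*
3. *$T$ is equivalent to a computable $A$-system that has an atlas.* ∎

We call such systems *specifiable*. For minimal systems there is no need to pass to an equivalent system, or to ask that the charts be computable.

**Corollary 4.6.** *A computable minimal $A$-system is specifiable if, and only if, there is a number $k$ such that every state that does not idle has a chart of multiplicity at most $k$.*

*Proof.* Suppose that the charts exist. A chart is a finite object, and (C1) and (C2) can be checked by working through the matchings in order of size. Exhaustive search therefore provides an atlas.

Conversely, let $T$ be minimal and equivalent to $T'=\mathcal T(F_P)$. Let $f$ send each state of $T'$ to the unique equivalent state of $T$. By minimality, $p\xrightarrow{\alpha}p'$ implies $f(p)\xrightarrow{(\alpha)}f(p')$.

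Let $s$ be a state of $T$ that does not idle. By stuttering and minimality, $s$ satisfies the hypothesis of Lemma 2.3. Take the state $p_0$ of $T'$ given by that lemma, and its chart $\varphi$ from Lemma 4.3. Then $f\circ\varphi$ satisfies (C2). No $\tau$-transition of $p_0$ is collapsed by $f$, and every transition of $s$ is the image of one of $p_0$. So (C1) holds as well. ∎

**Example 4.7.** Consider the system with initial state $u_1$ and transitions

$$u_n\xrightarrow{\mathit{inc}}u_{n+1},\qquad u_n\xrightarrow{\mathit{go}}s_n,\qquad s_n\xrightarrow{\alpha}r_i,\qquad r_i\xrightarrow{b}r_{i-1}\qquad(1\le i\le n).$$

If $\alpha=\tau$, a star with $n$ edges is a chart at $s_n$ of multiplicity $1$. The system is specifiable, although its branching is unbounded.

If $\alpha$ is a visible letter $a$, the system is minimal. Two $a$-loops at different vertices of a chart would give $s_n$ the trace $aa$. So every chart at $s_n$ has multiplicity at least $n$, and the system is not specifiable.

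Call a dialect *behaviourally complete* if, for every $A$, it can specify every finite RTM over $A$ up to $\approx^\Delta$.

**Corollary 4.8.** *A dialect without guards is behaviourally complete if, and only if, for every $n$ it contains a shape with at least $n$ outputs and no $\tau$.*

*Proof.* Let $P$ specify the finite system rooted at $s_n$ in Example 4.7, with $\alpha=a$. Apply Lemma 2.3 to $\mathcal T(F_P)$. Since $s_n$ has no $\tau$-transitions, the resulting state $p_0$ has none either. It has $n$ firings labelled $a$ with pairwise inequivalent targets. Firings of different ports would give the trace $aa$. So one port has $n$ output offers, and it has no offer $\tau$.

Conversely, the transition system of a finite RTM is computable, with branching bounded by some $n$. Choose a shape with at least $n$ outputs and no $\tau$. In a round for a state $s$, open one port of this shape and one port with the single offer $g(\cdot)$, for a new token $g$. Use one output of the first port for each transition of $s$: its label if this is visible, and $\bar g\,o$ otherwise. Put all remaining offers on a token used by no other port. After reading the event of the first port, start a round for the corresponding target.

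Map each machine state to the target of the last transition performed, or to the initial state if there is none, and declare the reads administrative. Lemma 2.2 shows that this machine is equivalent to the RTM, and Theorem 3.6 turns it into a term of the dialect. ∎

The first half of the proof shows that the number of summands induces a strict hierarchy, already over two letters. In particular, Corollary 3.7 does not extend to the whole plain calculus.

## 5. The π-Calculus is More Expressive than CCS

By CCS we mean the calculus of [Mil89] with prefix, finite sums, parallel composition, restriction, relabelling and finitely many guarded defining equations. We regard the letters of $A$ as CCS actions.

Fix a CCS process. A *leaf* is a subterm of the process or of its equations whose top operator is not parallel composition, restriction or relabelling. There are finitely many leaves, and by guardedness each has finitely many transitions. Let $k\ge1$ bound their number, and number the transitions of each leaf.

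Induction on derivations shows that every reachable term is a context built from these three static operators and filled with leaves. A transition of such a term uses one transition of one leaf occurrence, or it is a $\tau$-transition that uses one transition of each of two occurrences. It keeps the context and replaces the leaves used by their targets. We record the consequence that we need.

**Lemma 5.1.** *Transitions of a reachable CCS term that use disjoint leaf occurrences can be performed in any order. The resulting term depends only on the set of leaf transitions used.* ∎

**Proposition 5.2.** *Let a CCS process have computable restrictions and relabellings, and suppose that its transition system is an $A$-system. Then this system is specifiable in the π-calculus.*

*Proof.* The system is computable. Take leaf occurrences as vertices and derivations of transitions as edges, identifying derivations that use the same leaf transitions. By Lemma 5.1 this gives charts of multiplicity at most $k^2$. Apply Theorem 4.5. ∎

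The separating behaviour has $n$ agents. Each agent either leaves visibly or silently pairs up with another. When all are done, the outcome is announced.

Formally, let $G_n$ be the move graph on $\{1,\dots,n\}$ with one $\tau$-edge between any two vertices and two loops, labelled $a$ and $b$, at every vertex. A matching is *complete* if it covers all vertices. Fix a computable prefix-free coding $\mathit{code}(n,m)$ of complete matchings by non-empty words over $\{0,1\}$. The system $\mathit{Pair}$ has initial state $u_1$ and transitions

$$u_n\xrightarrow{\mathit{inc}}u_{n+1},\qquad u_n\xrightarrow{\mathit{go}}(n,\emptyset),\qquad(n,m)\xrightarrow{\lambda(e)}(n,m\cup\{e\}),$$

the last for all matchings $m\cup\{e\}$ of $G_n$ with $e\notin m$. From a state $(n,m)$ with $m$ complete, a single path spells $\mathit{code}(n,m)$ and stops.

**Theorem 5.3.** *The system $\mathit{Pair}$ is specifiable in the plain π-calculus up to $\approx^\Delta$. Every CCS process that is weakly bisimilar to $\mathit{Pair}$ can reach an infinite $\tau$-path.*

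*Proof.* For incomplete $m$, the subgraph of $G_n$ on the uncovered vertices gives a chart at $(n,m)$ of multiplicity $2$. All other states have at most two transitions. So Theorem 4.5 proves the first statement.

For the second, suppose that a CCS process without reachable infinite $\tau$-paths is weakly bisimilar to $\mathit{Pair}$. In the rest of this proof, "equivalent" means weakly bisimilar. Let $k$ be as above, and put

$$r=k^2+1,\qquad c=k^2\binom r2+1,\qquad n=k(r+c).$$

*Matchings can be observed.* For a state $p$, let $W(p)$ be the set of complete matchings $m'$ of $G_n$ such that $p$ has a weak trace in $\{a,b\}^*\mathit{code}(n,m')$. Equivalent states have the same set $W$, and $W$ can only shrink along transitions labelled $a$, $b$ or $\tau$.

The set $W(n,m)$ consists of the complete extensions of $m$. Their intersection is $m$, because each uncovered vertex can be covered by either of its loops.

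Choose a reachable term $Q$ that is equivalent to $(n,\emptyset)$ and has no $\tau$-transition to an equivalent term. It exists because there are no infinite $\tau$-paths. Every term $Q'$ reached from $Q$ by transitions labelled $a$, $b$ or $\tau$ is equivalent to $(n,m(Q'))$ for a unique matching $m(Q')$. This matching can only grow along such transitions.

*Every edge is a single transition of $Q$.* For an edge $e$, the term $Q$ has a weak $\lambda(e)$-transition to a term with matching $\{e\}$. The first step of this path leads to a term whose matching is contained in $\{e\}$. That matching is not empty: for a $\tau$-step this follows from the choice of $Q$, and a visible step adds a loop. So the matching is $\{e\}$, and the step has label $\lambda(e)$. Fix a derivation of this step and call it $f_e$.

If distinct edges $e$ and $e'$ share a vertex, then $f_e$ and $f_{e'}$ share a leaf occurrence. Otherwise, by Lemma 5.1, they would lead to a common term whose matching contains both edges.

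For a vertex $v$, the transition for the $a$-loop at $v$ is visible, so it uses a single leaf occurrence $L(v)$. These transitions have pairwise inequivalent targets, so each occurrence equals $L(v)$ for at most $k$ vertices $v$. By the choice of $n$, there are vertices $x_1,\dots,x_r,y_1,\dots,y_c$ with pairwise distinct occurrences.

The transition $f_{x_iy_j}$ must use both $L(x_i)$ and $L(y_j)$. It is therefore a synchronisation of these two leaves.

*Partners can be exchanged.* Colour $(i,j)$ with the numbers of the transitions of $L(x_i)$ and $L(y_j)$ that $f_{x_iy_j}$ uses. There are at most $k^2$ colours. In each column $j$, two of the $r$ rows have the same colour. By the choice of $c$, two columns agree on this pair of rows and on the colour. So there are $i\ne i'$ and $j\ne j'$ such that all four combinations have the same colour.

The transitions $f_{x_iy_j}$ and $f_{x_{i'}y_{j'}}$ together use the same four leaf transitions as $f_{x_iy_{j'}}$ and $f_{x_{i'}y_j}$. By Lemma 5.1, both pairs lead to the same term. Its matching contains both $x_iy_j$ and $x_iy_{j'}$, which is impossible. ∎

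Since $\mathit{Pair}$ has no infinite $\tau$-path, neither has any system equivalent to it up to $\approx^\Delta$. With Proposition 5.2 we obtain the comparison.

**Corollary 5.4.** *Over finite alphabets and up to $\approx^\Delta$, the plain π-calculus specifies strictly more behaviours than CCS with computable restrictions and relabellings.* ∎

The non-existence part of Theorem 5.3 allows arbitrary restrictions and relabellings. It concerns divergence in an essential way: $\mathit{Pair}$ is computable, so a finite RTM executes it up to divergence-insensitive branching bisimilarity [BLvT13].

**Remark 5.5.** If the agents leave silently in triples instead of pairs, the resulting system is not specifiable in the π-calculus. Indeed, the proof above applies to $\mathcal T(F_P)$, with ports in place of leaves, up to and including the definition of $L$. For three vertices with distinct ports, the transition for their triple would then have to use three ports. So the edges of a chart cannot be allowed a third endpoint.

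## 6. Conclusions

We have identified the behaviours of the π-calculus, up to divergence-preserving branching bisimilarity, with those of port machines and port structures. Over a finite alphabet, computability and one local condition account for all the limitations of the calculus. The condition expresses that choices have bounded size, that a visible action belongs to one party, and that a silent action involves at most two. The comparison with CCS shows what name passing contributes there: concurrent handshakes can remember who was paired with whom.

Our graph-theoretic criterion is confined to finite alphabets. When names are passed visibly, the characterisation is the one by port structures. A criterion in terms of charts would have to reflect that a process cannot distinguish an internal handshake on a public channel from an extrusion followed by an input of the same name. We do not know a satisfactory local form of that condition.

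Three further questions remain. The bounds $k^2$ and $11k+1$ that relate summands to multiplicity are unlikely to be optimal. The asynchronous π-calculus restricts continuations as well as shapes, so it is not covered by Theorem 3.6. Finally, it would be interesting to find the additional condition on charts that characterises CCS exactly.
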